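\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\E{\mathbb{E}}
\def\n{\mathbf{n}}
\def\K{\mathcal{K}}
\def\id{\mathrm{id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Full flexibility and sharp rigidity of conformal embeddings]{Full flexibility and sharp rigidity of conformal embeddings in pseudo-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the parametric, relative and $C^0$-dense $h$-principle for smooth conformal immersions and embeddings of a surface, among spacelike ones, in any pseudo-Riemannian manifold of dimension at least $3$. The surface may be open or non-orientable, and no genericity is assumed. In particular, the map sending a spacelike immersion to its conformal structure is a Serre fibration. We also show that every $C^1$ conformal embedding is a $C^1$-limit of smooth ones. Finally, we find the best constant in Boukholkhal's rigidity theorem for quotients of the solid timelike cone.
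\end{abstract}

\maketitle

\section{Introduction}

An immersion $f$ of a surface $\Sigma$ in a pseudo-Riemannian manifold $(M,h)$ is \emph{spacelike} if $f^*h$ is a Riemannian metric. It is \emph{conformal} for a Riemannian metric $g$ if $f^*h=\lambda g$ for some positive function $\lambda$. Whether every Riemann surface has a conformal embedding in the Euclidean space $\E^3$ is a question going back to Klein. Beyond existence, one would like to know how flexible these embeddings are. Can two isotopic conformal embeddings be joined through conformal embeddings? Can a surface be made conformal without moving a part of it that is conformal already?

Garsia \cite{Ga} answered Klein's question for closed surfaces and R\"uedy \cite{Ru} for open ones. Ko \cite{Ko1,Ko2} replaced $\E^3$ by an orientable Riemannian manifold of dimension at least $3$. For pseudo-Riemannian targets of dimension at least $3$, Boukholkhal \cite[Theorem 1.1]{B1} proved that a spacelike embedding of a closed orientable surface can be $C^0$-approximated by smooth embeddings that are conformal for a given metric. These theorems treat one map at a time. For families, Forstneri\v{c} and L\'arusson \cite{FL} proved a parametric $h$-principle for nonflat conformal \emph{minimal} immersions of open Riemann surfaces in $\E^n$, which of course are not $C^0$-dense.

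The proof in \cite{B1} ends with Brouwer's theorem in the Teichm\"uller space. It gives no continuous choice of a solution, and it needs the number of moduli to be finite, which fails once an open part of the surface is kept fixed. The implicit function theorem is no substitute, because the map to the Teichm\"uller space has critical points: the strongly isothermic surfaces \cite{BPP,Ri}. We will show that neither difficulty is an obstruction.

Throughout, manifolds are connected and second countable. We embed $M$ properly in some $\R^L$ and write $|\cdot|$ for the Euclidean norm. A \emph{family} of smooth maps or tensors is indexed by a compact metric space $P$, and is continuous for the uniform convergence of all derivatives on compact sets. We call $(f_p)$ a \emph{family of embeddings} if the $f_p$ are immersions and $(p,x)\mapsto(p,f_p(x))$ is a homeomorphism onto its image. When $\Sigma$ is compact or $P$ is a point, this only means that each $f_p$ is an embedding. We say that $f$ is conformal for $g$ \emph{to infinite order} at $x$ if the $g$-trace-free part of $f^*h$ vanishes at $x$ with all its derivatives.

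\begin{theorem}\label{T1}
Let $(M,h)$ be a pseudo-Riemannian manifold of dimension $\geq3$ and $\Sigma$ any surface without boundary. Let $(f_p)_{p\in P}$ be a family of spacelike immersions $\Sigma\to M$ and $(g_p)_{p\in P}$ a family of Riemannian metrics on $\Sigma$. Let $A\subset\Sigma$ be a closed set, possibly empty, along which each $f_p$ is conformal for $g_p$ to infinite order. For every continuous $\varepsilon:\Sigma\to\R_{>0}$, there is a family $(f_{p,t})_{(p,t)\in P\times[0,1]}$ of smooth spacelike immersions with $f_{p,0}=f_p$ such that:
\begin{enumerate}
\item $f_{p,1}$ is conformal for $g_p$;
\item $|f_{p,t}-f_p|<\varepsilon$ on $\Sigma$;
\item $f_{p,t}=f_p$ for all $t$ whenever $f_p$ is already conformal for $g_p$;
\item $f_{p,t}$ and $f_p$ agree on $A$ with all their derivatives;
\item if $(f_p)$ is a family of embeddings, so is $(f_{p,t})$.
\end{enumerate}
\end{theorem}

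\begin{remark}
Theorem 1.1 of \cite{B1} is the case where $\Sigma$ is closed and orientable, $P$ is a point and $A$ is empty. As far as we know, the parametric and relative statements are new even in $\E^3$. The hypothesis on $A$ is forced by (1) and (4). The theorem fails when $\dim M=2$, since conformal immersions are then locally holomorphic or antiholomorphic. Compact surfaces with boundary are covered in Remark \ref{boundary}. We do not treat sources of higher dimension.
\end{remark}

\begin{corollary}\label{C1}
Let $\mathcal I$ be the space of spacelike immersions $\Sigma\to M$ or, for closed $\Sigma$, the space of spacelike embeddings.
\begin{itemize}
\item The map $f\mapsto[f^*h]$ from $\mathcal I$ to the space of conformal structures on $\Sigma$ is a Serre fibration.
\item For every $g$, the inclusion in $\mathcal I$ of the subspace of maps conformal for $g$ is a weak homotopy equivalence.
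\end{itemize}
\end{corollary}

When $h$ is Riemannian, the Smale--Hirsch theorem \cite{H1} says that $f\mapsto df$ is a weak homotopy equivalence from immersions to bundle monomorphisms $T\Sigma\to TM$. The same therefore holds for conformal immersions. For instance, a closed orientable surface of genus $d$ has $4^d$ regular homotopy classes of immersions in $\E^3$ (see \cite[\S2]{CK}). So, for each conformal structure, its conformal immersions form exactly $4^d$ path components.

A $C^1$-limit of conformal maps satisfies the conformality equation, so (2) cannot be replaced by a $C^1$ estimate. Our second result identifies the $C^1$-closure.

\begin{theorem}\label{T2}
Let $M$ and $\Sigma$ be as in Theorem \ref{T1}, and let $g$ be a smooth Riemannian metric on $\Sigma$. Every $C^1$ immersion (respectively embedding) that is conformal for $g$ can be approximated, in the fine $C^1$ topology, by smooth immersions (respectively embeddings) conformal for $g$.
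\end{theorem}

This applies to the $C^1$ isometric embeddings of Nash and Kuiper \cite{Na,Ku} and to their Lorentzian analogues \cite{B2}. For example, a flat torus $(\Sigma,g)$ has smooth embeddings in $\E^3$ inducing $\lambda g$, with $\lambda$ uniformly as close to $1$ as we wish.

The main example in \cite{B1} is the quotient of the open solid future cone $\mathcal T\subset\R^{2,1}$ by a torsion-free cocompact lattice $\Gamma<SO^\circ(2,1)$. If $(S,h_\Gamma)$ is the hyperbolic surface $\HH^2/\Gamma$, then
$$\mathcal T/\Gamma=(S\times\R_{>0},\ r^2h_\Gamma-dr^2).$$
In this case the conformal model is unique up to homotopy, in the strongest sense.

\begin{corollary}\label{C2}
For every Riemannian metric $g$ on $S$, the space of conformal embeddings $(S,g)\to\mathcal T/\Gamma$ homotopic to $x\mapsto(x,1)$ is weakly contractible.
\end{corollary}

A spacelike copy of $S$ in $\mathcal T/\Gamma$ is a graph over $S$ \cite[\S5]{B1}, and we view its induced metric on $S$ through the projection. Theorem 1.4 of \cite{B1} compares this metric with $h_\Gamma$ when its curvature is negative, with an unspecified constant depending on $\Gamma$. We determine the best one.

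\begin{theorem}\label{T3}
Let $g$ be the metric of a negatively curved spacelike graph in $\mathcal T/\Gamma$. After multiplying $g$ by a constant,
$$C^{-1}h_\Gamma\leq g\leq Ch_\Gamma\qquad\text{with}\qquad C=\cosh^2(\diam S).$$
For every $\Gamma$, this is the smallest $C$ valid for all such graphs. Moreover, the dilatation of $\id:(S,h_\Gamma)\to(S,g)$ is at most $\cosh(\diam S)$.
\end{theorem}

\subsection{Structure of the paper}
\begin{itemize}
\item Section 2 uses corrugations to make a family of discs almost conformal.
\item Section 3 collects what we need about the Beltrami equation.
\item Section 4 proves Theorem \ref{T1} and its corollaries. The main new step is Proposition \ref{ring}, which replaces the fixed point argument.
\item Sections 5 and 6 prove Theorems \ref{T2} and \ref{T3}.
\end{itemize}

\section{Almost conformal maps}

We write $D_r=\{|z|\leq r\}\subset\CC$ and $D=D_1$. The $C^k$ and $C^{k,1/2}$ norms are denoted by $\|\cdot\|_k$ and $\|\cdot\|_{k+1/2}$. A \emph{homotopy} of $(f_p)$ is a family $(f_{p,t})$ of spacelike immersions with $f_{p,0}=f_p$.

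If $\Pi$ is a spacelike $2$-plane tangent to $M$, then $h$ is nondegenerate on $\Pi^\perp\neq0$, with a signature independent of $\Pi$. Fix $\sigma=\pm1$ such that $\sigma h$ takes positive values on $\Pi^\perp$. Let $\mathcal N(\Pi)$ be the sum of the positive eigenspaces of $\sigma h|_{\Pi^\perp}$ with respect to the Euclidean product. This defines a smooth vector bundle $\mathcal N$ over the manifold of spacelike planes. A \emph{normal field} for a family $f_p:D\to M$ is a family of sections $\n_p$ of $\mathcal N(\operatorname{im}df_p)$ with $h(\n_p,\n_p)=\sigma$.

\begin{remark}\label{normal}
A nowhere vanishing continuous section of the pullback of $\mathcal N$ to $P\times D$ can be smoothed in $z$ and normalized to give a normal field. By the homotopy invariance of vector bundles, normal fields therefore exist locally in $P$, and their existence is preserved by homotopies.
\end{remark}

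\subsection{One corrugation}
We use Kuiper's corrugation \cite{Ku} in the form given by Theilli\`ere \cite{Th}, and by Boukholkhal \cite{B1} for a timelike normal. Small amplitudes will suffice, so the profile can be obtained from the implicit function theorem, as in \cite{CDS}. The function
$$(\tau,\alpha)\longmapsto\int_0^{2\pi}\frac{1-\alpha\cos^2s}{1+\sqrt{1+\tau(1-\alpha\cos^2s)}}\,ds$$
equals $\pi(1-\alpha/2)$ when $\tau=0$. Hence it vanishes along the graph of a smooth function $\alpha(\tau)$, defined near $0$, with $\alpha(0)=2$. With $\alpha=\alpha(\sigma b^2)$, put
$$\gamma_1(b,s)=\sqrt{1+\sigma b^2(1-\alpha\cos^2s)}-1,\qquad\gamma_2(b,s)=b\sqrt\alpha\cos s.$$
There is $0<b_0\leq1/4$ such that for $|b|\leq b_0$ these functions are smooth, have mean zero in $s$, and satisfy
\begin{equation}\label{profile}
(1+\gamma_1)^2+\sigma\gamma_2^2=1+\sigma b^2,\qquad|\gamma_1|+|\gamma_2|\leq2|b|.
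\end{equation}
The primitives $\Gamma_i(b,s)=\int_0^s\gamma_i(b,s')\,ds'$ are periodic in $s$ and vanish for $b=0$.

Let $f_p:D\to M$ be a family of spacelike immersions with a normal field, and let $\ell$ be a nonzero real linear form on $\CC$. Measuring $|d\ell|$ with $f_p^*h$, put $\theta=d\ell/|d\ell|$. Let $X$ be the unit vector field dual to $\theta$, and let $T=df_p(X)$. Given a family of functions $a_p$ such that $b=a_p|d\ell|$ satisfies $|b|\leq b_0$, we set
$$F_{p,t}=\exp_{f_p}\left(\frac{\Gamma_1(tb,N\ell)\,T+\Gamma_2(tb,N\ell)\,\n_p}{N|d\ell|}\right).$$
This map equals $f_p$ wherever $ta_p=0$.

\begin{lemma}\label{one}
For large $N$, $(F_{p,t})$ is a homotopy of $(f_p)$, and it consists of embeddings if $(f_p)$ does. Uniformly in $p$ and $t$, we have $F_{p,t}=f_p+O(1/N)$ and
\begin{gather}
dF_{p,t}=df_p+\big(\gamma_1(tb,N\ell)T+\gamma_2(tb,N\ell)\n_p\big)\otimes\theta+O(1/N),\label{diff}\\
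\|F_{p,t}^*h-f_p^*h-\sigma t^2a_p^2\,d\ell^2\|_{1/2}=O(N^{-1/2}).\label{holder}
\end{gather}
\end{lemma}

\begin{proof}
Both $F_{p,t}$ and $dF_{p,t}$ are smooth functions of $(z,s,\nu)$, periodic in $s$, evaluated at $(z,N\ell(z),1/N)$. Their values at $\nu=0$ give the first two estimates. The metric $F_{p,t}^*h$ has the same form, and by \eqref{profile} its value at $\nu=0$ is $f_p^*h+\sigma t^2b^2\theta^2$. This is positive definite. The error in \eqref{holder} is thus $O(1/N)$ in $C^0$ and $O(1)$ in $C^1$, and \eqref{holder} follows by interpolation.

For $x\in D$, let $\pi_x:\R^L\to\CC$ be the Euclidean projection on $T_{f_p(x)}M$, followed by the $h$-orthogonal projection on the tangent plane of $f_p$ at $x$, and then by the inverse of $df_p$. By \eqref{diff}, the differential of $\pi_x\circ F_{p,t}$ at $y$ is
$$\id+\gamma_1X(x)\otimes\theta(x)+O(|x-y|+1/N),\qquad|\gamma_1|\leq1/2.$$
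So there is $r_0>0$, independent of $p,t,x$ and of large $N$, such that on the convex set $\{y\in D:|y-x|\leq r_0\}$ this differential is within $3/4$ of the identity, for the norm $(f_p^*h)_x$. Hence $F_{p,t}$ is injective on that set. If the $f_p$ are embeddings, points at distance at least $r_0$ have images uniformly apart, and these stay distinct for large $N$.
\end{proof}

\subsection{Three corrugations}
A metric $q=\lambda|dz|^2+\bar c\,dz^2+c\,d\bar z^2$ is a multiple of $|dz+\mu\,d\bar z|^2$, where
\begin{equation}\label{mu}
\mu=\mu(q)=\frac{2c}{\lambda+\sqrt{\lambda^2-4|c|^2}}
\end{equation}
is its \emph{Beltrami coefficient}. For $j=1,2,3$, put $\zeta_j=e^{2\pi ij/3}$ and $\ell_j(z)=\bar\zeta_jz+\zeta_j\bar z$. Then $d\ell_j^2=2|dz|^2+\bar\zeta_j^2dz^2+\zeta_j^2d\bar z^2$. Since $\sum\zeta_j^2=\sum\zeta_j^4=0$, we have for $B\in\R$ and $c\in\CC$
\begin{equation}\label{three}
\sum_j\Big(B+\tfrac23\re(c\bar\zeta_j^2)\Big)\zeta_j^2=c,\qquad\sum_j\re(c\bar\zeta_j^2)=0.
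\end{equation}
Two metrics $g,g'$ are \emph{$\delta$-conformal} if at each point the eigenvalues of $g'$ with respect to $g$ have ratio at most $1+\delta$. A map $f$ is $\delta$-conformal for $g$ if $f^*h$ and $g$ are $\delta$-conformal. Put $\delta_0=b_0^2/16$.

\begin{proposition}\label{almost}
Let $0<\delta\leq\delta_0$ and $r'<1$. Let $f_p:D\to M$ be a family of spacelike immersions with a normal field, $\delta$-conformal for $|dz|^2$, and conformal outside a compact set $K\subset\{|z|<r'\}$. For every $\eta>0$ there is a homotopy $(G_{p,t})$ of $(f_p)$ such that:
\begin{itemize}
\item it is constant on $\{|z|\geq r'\}$, and constant on $D$ when $f_p$ is conformal;
\item it consists of embeddings if $(f_p)$ does;
\item $|G_{p,t}-f_p|\leq\eta$ and $\|\mu(G_{p,1}^*h)\|_{1/2}\leq\eta$.
\end{itemize}
Moreover, each compact set $\K$ of spacelike planes determines constants $\delta_\K\in(0,\delta_0]$ and $C_\K>0$ with the following property. If the tangent planes of the $f_p$ lie in $\K$ and $\delta\leq\delta_\K$, we can require
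\begin{equation}\label{Cone}
|dG_{p,t}(\xi)-df_p(\xi)|\leq C_\K\sqrt\delta\,|df_p(\xi)|\qquad\text{for all }\xi\in TD.
\end{equation}
\end{proposition}

\begin{proof}
Let $\lambda_p,c_p$ be the coefficients of $f_p^*h$. Its eigenvalues are $\lambda_p\pm2|c_p|$, so $|c_p|\leq\delta\lambda_p$. Choose a cutoff $0\leq\phi\leq1$ equal to $1$ on $K$ and supported in $\{|z|<r'\}$. For small $\eta'>0$, put
$$\vartheta(p)=\min(1,\|c_p\|_1/\eta'),\qquad a_j=\vartheta(p)\,\phi\,\Big(\delta\lambda_p-\tfrac23\sigma\re(c_p\bar\zeta_j^2)\Big)^{1/2}.$$
The radicand lies between $\delta\lambda_p/3$ and $2\delta\lambda_p$. By \eqref{three}, the coefficients of $f_p^*h+\sigma\sum a_j^2d\ell_j^2$ are
$$\lambda'_p=(1+6\sigma\delta\vartheta^2\phi^2)\lambda_p,\qquad c_p'=(1-\vartheta^2)c_p.$$
Here $\|c_p'\|_1\leq\eta'$, while $\lambda_p'$ is bounded in $C^1$ and bounded below independently of $\eta'$.

Apply Lemma \ref{one} successively to $(a_1,\ell_1)$, $(a_2,\ell_2)$ and $(a_3,\ell_3)$, choosing each $N$ after the previous corrugation has been made. Normal fields exist by Remark \ref{normal}. Since $a_j^2d\ell_j^2\leq8\delta\lambda_p|dz|^2$ and $\delta\leq1/256$, the successive induced metrics stay above $\frac12\lambda_p|dz|^2$. Thus $b^2\leq16\delta\leq b_0^2$ each time, as the lemma requires. For small $\eta'$ and large values of $N$, the three listed properties follow from the lemma and \eqref{mu}.

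Let $\K'$ be a compact neighborhood of $\K$. While the tangent planes of the map $f$ being corrugated lie in $\K'$, the quantities $|T|$, $|\n|$ and $|\theta(\xi)|/|df(\xi)|$ are bounded in terms of $\K'$. By \eqref{profile} and \eqref{diff}, a corrugation with large $N$ then changes $df(\xi)$ by at most $C(\K')\sqrt\delta\,|df(\xi)|$. If $\delta$ is small in terms of $\K$ and $\K'$, the planes stay in $\K'$ through all three corrugations, and \eqref{Cone} follows.
\end{proof}

\section{Some quasiconformal theory}

We use two classical theorems on isothermal coordinates.

\begin{theorem}[\cite{AB}, \cite{ES}; see also \cite{AIM}]\label{AB}
Let $\mu$ be a smooth function on $\CC$, supported in $D$, with $|\mu|<1$. There is a unique smooth diffeomorphism $w=w^\mu$ of $\CC$ with $w_{\bar z}=\mu w_z$ and $w(z)=z+O(1/z)$ at infinity. The map $\mu\mapsto w^\mu$ is continuous for the $C^\infty$ topologies.
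\end{theorem}

\begin{theorem}[\cite{ES}]\label{ES}
For each smooth Riemannian metric $g$ on $D$, there is a unique orientation preserving diffeomorphism $\psi_g$ of $D$ fixing $1,i,-1$ such that $\psi_g^*g$ is conformal to $|dz|^2$. The map $g\mapsto\psi_g$ is continuous for the $C^\infty$ topologies.
\end{theorem}

If $\mu=\mu(F^*h)$, then $F\circ(w^\mu)^{-1}$ is conformal for $|dz|^2$. To estimate $w^\mu$, we use the Cauchy transform
$$\mathcal C\varphi(z)=\frac1\pi\int_\CC\frac{\varphi(y)}{z-y}\,d^2y.$$
If $v$ is smooth, tends to $0$ at infinity, and $v_{\bar z}$ is supported in $D$, then \cite[Chapter 4]{AIM}
\begin{equation}\label{CZ}
v=\mathcal Cv_{\bar z},\qquad\|v_z\|_{L^2}=\|v_{\bar z}\|_{L^2},\qquad\|v\|_{k+3/2}\leq C_k\|v_{\bar z}\|_{k+1/2}.
\end{equation}

\begin{lemma}\label{est}
Let $\mu$ be as in Theorem \ref{AB}.
\begin{enumerate}
\item[(a)] For each $k\geq0$, we have $\|w^\mu-\id\|_{k+1}\leq C_k\|\mu\|_{k+1/2}$ once the last norm is small enough in terms of $k$.
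\item[(b)] If $|\mu|\leq1/2$ and $z$ is at distance at least $d>0$ from the support of $\mu$, then
$$|w^\mu(z)-z-\mathcal C\mu(z)|\leq\|\mu\|_{L^2}^2/d.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The function $v=w^\mu-\id$ satisfies $v_{\bar z}=\mu+\mu v_z$. By \eqref{CZ},
$$\|v\|_{k+3/2}\leq C_k\|\mu\|_{k+1/2}(1+\|v\|_{k+3/2}),$$
which gives (a). If $|\mu|\leq1/2$, then \eqref{CZ} gives $\|v_z\|_{L^2}\leq2\|\mu\|_{L^2}$, and so $\|\mu v_z\|_{L^1}\leq2\|\mu\|_{L^2}^2$. Since $v-\mathcal C\mu=\mathcal C(\mu v_z)$, we get (b).
\end{proof}

\section{Proof of Theorem \ref{T1}}

An almost conformal disc becomes conformal when it is reparametrized by $(w^\mu)^{-1}$. This cannot be done inside a larger surface, because $w^\mu$ is not the identity near the boundary. We proceed as follows.
\begin{itemize}
\item We wrinkle a ring around the support of $\mu$, so that the new solution of the Beltrami equation is exactly the identity beyond the ring.
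\item This solves the problem on a disc, with compact support and continuously in $p$.
\item The estimates are uniform on small discs, which gives interpolation along $A$.
\item A partition of unity changes the conformal structure of $\Sigma$ one disc at a time.
\end{itemize}

Changing a conformal structure by a normal graph goes back to Teichm\"uller and Garsia \cite{Ga}. Kuwert and Sch\"atzle \cite{KS} used second variations to correct a Teichm\"uller class when the first variation degenerates. A $C^\infty$-convergent sequence of small oscillations, each cancelling an error by its quadratic mean, is used in \cite{OA} for isometric immersions in $\E^4$ with nowhere vanishing second fundamental form. Here the oscillations are placed in disjoint rings, and the error passed from one ring to the next is a holomorphic function. This is why no derivative is lost and no nondegeneracy is needed.

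\subsection{Correction in a ring}
Fix $0<r<R<1$ and put $\mathcal R=\{r\leq|z|\leq R\}$. Let $f_p:D\to M$ be a family of spacelike immersions with a normal field, such that $f_p^*h=\lambda_p|dz|^2$ on $\mathcal R$. The map $E_p(z,t)=\exp_{f_p(z)}(t\n_p(z))$ is defined for $|t|\leq t_0$, for some $t_0>0$. By the Gauss lemma,
$$E_p^*h=q_{p,t}+\sigma\,dt^2,$$
where $q_{p,t}$ is a quadratic form on $D$ and $q_{p,0}=f_p^*h$.

Let $u$ be a $C^1$-small smooth real function on $\CC$ supported in $\mathcal R$. The normal graph $f_p^u(z)=E_p(z,u(z))$ induces the metric $q_{p,u}+\sigma\,du^2$. Let $\beta_p(u)$ be its Beltrami coefficient on $\mathcal R$, extended by zero. It is smooth, since $u$ vanishes to infinite order on $\partial\mathcal R$. By \eqref{mu} and Taylor's formula, there is a family of smooth functions $\kappa_p$ on $\mathcal R$ with
\begin{equation}\label{taylor}
\beta_p(u)=\kappa_pu+\sigma\lambda_p^{-1}u_{\bar z}^2+O(u^2+|du|^4).
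\end{equation}
For $\mu$ smooth, supported in $D_r$ and with $|\mu|<1$, define the \emph{defect}
$$\dft(\mu)=\sup_{|z|\geq r}|w^\mu(z)-z|.$$
The supremum is attained on $|z|=r$, so the defect is continuous in $\mu$.

\begin{proposition}\label{ring}
There are $e_0>0$ and a $C^\infty$-continuous map $(p,\mu)\mapsto u$, defined for $\dft(\mu)\leq e_0$, such that $u$ is a smooth real function supported in $\mathcal R$ and
$$w^{\mu+\beta_p(u)}(z)=z\quad\text{for }|z|\geq R,\qquad\|u\|_k\leq C_k\dft(\mu)^{1/4}\quad\text{for all }k.$$
The constants $e_0$ and $C_k$ depend only on $r,R,t_0$, on a positive lower bound for $\lambda_p$, and on a sequence of bounds for the derivatives of $q_{p,t}(z)$ of all orders $\geq 0$ on $\mathcal R\times[-t_0,t_0]$.
\end{proposition}

\begin{proof}
For $n\geq1$ put $r_n=R-(R-r)/n$ and $d_n=(r_{n+1}-r_n)/5$. The rings
$$Z_n=\{r_n+d_n\leq|z|\leq r_n+4d_n\}$$
are disjoint. Choose $\chi_n$ equal to $1$ for $|z|\leq r_n+2d_n$ and to $0$ for $|z|\geq r_n+3d_n$. Choose $\phi_n$ supported in $Z_n$ and equal to $1$ on the support of $d\chi_n$. We take their $C^k$ norms to be at most $C_kn^{2k}$.

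\medskip\noindent\emph{Step 1: one ring.}
Let $s\geq n$ be a real number, $\epsilon=e^{-s}$ and $1\leq N\leq1/\epsilon$. Let $\nu$ be a smooth Beltrami coefficient supported in $D_{r_n}$, and suppose that $w=w^\nu=\id+v$ satisfies
\begin{equation}\label{hyp}
|v|\leq\epsilon\qquad\text{on }\{|z|\geq r_n\}.
\end{equation}
We write $X\lesssim Y$ for $|X|\leq Cs^CY$, where $C$ is independent of $n,s,N,p,\nu$. It may depend on the number of derivatives being estimated. We assume $s$ larger than a constant that is also independent of $n,N,p,\nu$. Note that $1/d_n\lesssim1$.

Since $v$ is holomorphic on $\{|z|>r_n\}$, Cauchy's estimates show that all its derivatives are $\lesssim\epsilon$ on $Z_n$. Put $\tau=v\,\partial_{\bar z}\chi_n$. Then $|\tau|\leq Cs^2\epsilon$ and $\|\tau\|_k\lesssim\epsilon$. Applying \eqref{CZ} to $(1-\chi_n)v$, we get
\begin{equation}\label{cancel}
v+\mathcal C\tau=0\qquad\text{on }\{|z|\geq r_{n+1}\}.
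\end{equation}
We want a graph whose Beltrami coefficient equals $\tau$ on average. Set
\begin{equation}\label{u}
a_j=\phi_n\Big(s^3\epsilon+\tfrac43\sigma\lambda_p\re(\tau\bar\zeta_j^2)\Big)^{1/2},\qquad u=\frac1N\sum_{j=1}^3a_j\sin(N\ell_j).
\end{equation}
For large $s$ the radicand is at least $s^3\epsilon/2$. Hence
\begin{equation}\label{size}
\|a_j\|_k\lesssim\epsilon^{1/2},\qquad\|u\|_k\lesssim\epsilon^{1/2}N^{k-1}.
\end{equation}
The derivative $u_{\bar z}$ differs from $\sum a_j\zeta_j\cos(N\ell_j)$ by a term $\lesssim\epsilon^{1/2}/N$. By \eqref{three}, $\frac12\sum a_j^2\zeta_j^2=\sigma\lambda_p\tau$. Therefore \eqref{taylor} gives, for $\beta=\beta_p(u)$,
\begin{equation}\label{beta}
\beta=\tau+\kappa_pu+\sum_\ell c_\ell\cos(N\ell)+\beta',\qquad\|c_\ell\|_1\lesssim\epsilon,\qquad\beta'\lesssim\epsilon/N.
\end{equation}
Here $\ell$ runs over the nonzero linear forms $2\ell_j$ and $\ell_i\pm\ell_j$ with $i<j$, and all terms are supported in $Z_n$. We have used $\epsilon^2\leq\epsilon/N$. In particular $\beta\lesssim\epsilon+\epsilon^{1/2}/N$, so
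\begin{equation}\label{square}
|\beta|^2+\epsilon|\beta|\lesssim\epsilon/N.
\end{equation}

\medskip\noindent\emph{Step 2: the new defect.}
The map $w$ is holomorphic near $Z_n$. Define $\tilde\beta$, supported in $w(Z_n)\subset D$, by $\tilde\beta\circ w=\beta\,w'/\overline{w'}$. The chain rule and the uniqueness in Theorem \ref{AB} give
$$w^{\nu+\beta}=w^{\tilde\beta}\circ w.$$
Let $|z|\geq r_{n+1}$. For $y\in Z_n$ we have $|w(z)-w(y)|\geq|z-y|-2\epsilon\geq d_n/2$. By Lemma \ref{est}(b) and \eqref{square},
$$w^{\nu+\beta}(z)-w(z)-\mathcal C\tilde\beta(w(z))\lesssim\epsilon/N.$$
A change of variables gives
$$\mathcal C\tilde\beta(w(z))=\frac1\pi\int_{Z_n}\frac{w'(y)^2}{w(z)-w(y)}\,\beta(y)\,d^2y,$$
and the kernel satisfies
$$\frac{w'(y)^2}{w(z)-w(y)}-\frac1{z-y}=\frac{w'(y)^2-1}{w(z)-w(y)}+\frac{v(y)-v(z)}{(w(z)-w(y))(z-y)}\lesssim\epsilon.$$
By \eqref{square}, we may thus replace $\mathcal C\tilde\beta(w(z))$ by $\mathcal C\beta(z)$. With \eqref{cancel}, this yields
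$$w^{\nu+\beta}(z)-z-\mathcal C(\beta-\tau)(z)\lesssim\epsilon/N.$$
We now insert \eqref{beta}. All derivatives of $y\mapsto1/(z-y)$ are $\lesssim1$ on $Z_n$. One integration by parts gives $\mathcal C(c_\ell\cos N\ell)(z)\lesssim\epsilon/N$. Repeated integration by parts gives $\mathcal C(\kappa_pu)(z)\lesssim\epsilon^{1/2}N^{-m}$ for every $m$. Hence there are constants $C$ and $B_m$ such that, for every integer $m\geq1$,
\begin{equation}\label{new}
\sup_{|z|\geq r_{n+1}}|w^{\nu+\beta}(z)-z|\leq Cs^C\epsilon/N+B_ms^{B_m}\epsilon^{1/2}N^{-m}.
\end{equation}

\medskip\noindent\emph{Step 3: the frequency.}
Choose an increasing sequence $(s_m)_{m\geq2}$ with $s_m\geq(m+1)^2$ and
$$B_{m+1}s^{B_{m+1}}e^{-s/2}\leq1\qquad\text{for }s\geq s_m.$$
Let $\omega$ be the piecewise affine function with $\omega(s_m)=m$. For $s\geq s_2$, take
$$N=N(s)=e^{2s/\omega(s)}.$$
For $s_m\leq s\leq s_{m+1}$ we have $2\leq\omega(s)\leq m+1\leq\sqrt s$. Thus $e^{2\sqrt s}\leq N\leq1/\epsilon$ and $N^{-m-1}\leq\epsilon^2$. Using \eqref{new} with $m+1$, we bound its left side by $(Cs^Ce^{-2\sqrt s}+\epsilon)\epsilon$. On the other hand $\omega(s)\to\infty$, so $N=e^{o(s)}$ in \eqref{size}. We conclude that there is $s_*\geq1$ such that, for $s\geq\max(s_*,n)$,
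\begin{equation}\label{step}
\sup_{|z|\geq r_{n+1}}|w^{\nu+\beta}(z)-z|\leq e^{-s-1},\qquad\|u\|_k\leq C_ke^{-s/4}\quad\text{for all }k.
\end{equation}

\medskip\noindent\emph{Step 4: iteration.}
Put $e_0=e^{-s_*}$. If $\dft(\mu)=0$, take $u=0$. Otherwise write $\dft(\mu)=e^{-s}$ and start from $\nu_1=\mu$. Let $u_n$ be given by \eqref{u} for the coefficient $\nu_n$ and the parameter $s+n-1\geq n$, and put $\nu_{n+1}=\nu_n+\beta_p(u_n)$. The first inequality of \eqref{step} is the hypothesis \eqref{hyp} of the next step. Every step uses the same $f_p$, hence the same constants.

By the second inequality, $u=\sum u_n$ converges in $C^\infty$ and $\|u\|_k\leq C_k'\dft(\mu)^{1/4}$. The supports of the $u_n$ are disjoint, so $\nu_{n+1}=\mu+\beta_p(u_1+\dots+u_n)$, which tends to $\mu+\beta_p(u)$ in $C^\infty$. By Theorem \ref{AB} and \eqref{step}, $w^{\mu+\beta_p(u)}$ is the identity on $\{|z|\geq R\}$.

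Where $\dft(\mu)>0$, each $u_n$ is continuous in $(p,\mu)$, by Theorem \ref{AB} and the continuity of $N(s)$. The series converges uniformly, so $u$ is continuous there. Continuity where $\dft(\mu)=0$ follows from the bound on $\|u\|_k$.
\end{proof}

\subsection{The case of a disc}
For families $(f_p)$ and $(g_p)$ on a closed disc and a constant $\varepsilon>0$, an \emph{$\varepsilon$-correction} is a homotopy with properties (1), (2), (3) and (5) of Theorem \ref{T1}.

\begin{proposition}\label{disc}
Let $f_p:D\to M$ be a family of spacelike immersions with a normal field, conformal for $g_p$ outside a compact set $K\subset\operatorname{int}D$. There is a compact set $K'\subset\operatorname{int}D$ such that, for every $\varepsilon>0$, there is an $\varepsilon$-correction that is constant outside $K'$.

If moreover the tangent planes of the $f_p$ lie in $\K$, and $f_p$ is $\delta$-conformal for $g_p$ with $0<\delta\leq\delta_\K$, we can require
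\begin{equation}\label{Ctwo}
|df_{p,1}(\xi)-df_p(\xi)|\leq2C_\K\sqrt\delta\,|df_p(\xi)|\qquad\text{for all }\xi\in TD.
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $f_p$ is $\delta$-conformal for $g_p$, with $\delta\leq\delta_0$. The statement is invariant under families of diffeomorphisms of $D$, so by Theorem \ref{ES} we may assume $g_p=|dz|^2$. Fix $r'<r<R<1$ with $K\subset\{|z|<r'\}$, and put $K'=D_R$. The correction has three parts, which depend on a small $\eta>0$. All limits below are as $\eta\to0$ and are uniform in $p$ and $t$.

The first part is the homotopy $G_{p,t}$ of Proposition \ref{almost}. Put $\mu_p=\mu(G_{p,1}^*h)$. By Lemma \ref{est}(a), $\dft(\mu_p)\to0$. Proposition \ref{ring}, applied to the original family $(f_p)$, gives a family $u_p$ tending to $0$ in $C^\infty$.

The second part is the map $H_{p,t}$ equal to $G_{p,1}$ on $D_r$ and to $f_p^{tu_p}$ on $\{|z|\geq r'\}$. Both equal $f_p$ on the overlap. Suppose that the $f_p$ are embeddings. Then $H_{p,t}$ is injective on each of these two sets, because $G_{p,1}$ is an embedding and $f_p^{tu_p}\to f_p$ in $C^1$. Two points that do not lie together in one of the sets are at distance at least $r-r'$. Their images are distinct because $H_{p,t}\to f_p$ in $C^0$.

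The Beltrami coefficient of $H_{p,1}^*h$ is $\mu_p+\beta_p(u_p)$, which tends to $0$ in $C^{0,1/2}$. The corresponding solution $w_p$ is the identity outside $D_R$, and $w_p\to\id$ in $C^1$ by Lemma \ref{est}(a). Hence the maps $w_{p,t}=\id+t(w_p-\id)$ are diffeomorphisms of $D$. The third part is $H_{p,1}\circ w_{p,t}^{-1}$, and it ends at a conformal map.

All three parts tend to $f_p$ in $C^0$. If $f_p$ is conformal, then $\mu_p=0$, $u_p=0$ and $w_p=\id$, so all three are constant. For \eqref{Ctwo}, note that $H_{p,1}$ satisfies \eqref{Cone} for small $\eta$. With $\xi'=dw_p^{-1}(\xi)$, this gives
$$|df_{p,1}(\xi)-df_p(\xi)|\leq C_\K\sqrt\delta\,|df_p(\xi')|+|df_p(\xi')-df_p(\xi)|,$$
and the last term is $o(1)|\xi|$.

In the general case, consider the metrics $(1-\frac im)f_p^*h+\frac img_p$ for $0\leq i\leq m$. For large $m$, consecutive ones are $\delta_0$-conformal. They are all conformal to $g_p$ outside $K$, and everywhere if $f_p$ is conformal for $g_p$. Apply the first case $m$ times with $\varepsilon/m$, using Remark \ref{normal}. The supports depend only on $K$ and on these metrics, and not on $\varepsilon$.
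\end{proof}

\begin{remark}\label{glue}
Suppose that the disc $D$ lies in a compact subset $Y$ of a surface, and that the $f_p$ are defined and injective on $Y$. The sets $f_p(K')$ and $f_p(Y\setminus\operatorname{int}D)$ are uniformly apart. So for small $\varepsilon$ the correction, extended by the constant homotopy, stays injective on $Y$.
\end{remark}

\subsection{Interpolation along a closed set}

\begin{proposition}\label{flat}
In the first assertion of Proposition \ref{disc}, suppose that every $f_p$ is conformal for $g_p$ to infinite order along a closed set $A\subset D$. Then the corrections can also be chosen to satisfy property (4) of Theorem \ref{T1}.
\end{proposition}

\begin{proof}
Add to $A$ a closed collar of $\partial D$ disjoint from $K$. Property (4) will then give a support independent of $\varepsilon$. Rescale $g_p$ conformally so that $\Theta_p=g_p-f_p^*h$ is $g_p$-trace-free. This tensor vanishes to infinite order on $A$, and vanishes identically when $f_p$ is conformal for $g_p$.

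Take a Whitney cover of $D\setminus A$ (see \cite[\S1.4]{Ho}). It consists of closed round discs $\Delta_j$, with centers $x_j$ and radii $\varrho_j=\dist(x_j,A)/10$, which fall into finitely many classes of pairwise disjoint discs. It comes with a partition of unity $(\rho_j)$, where $\rho_j$ is supported in the disc of center $x_j$ and radius $\varrho_j/2$, and $\|\rho_j\|_k\leq C_k\varrho_j^{-k}$. Note that $\sum\varrho_j^2<\infty$.

Call a sequence indexed by $j$ \emph{negligible} if its $C^k$ norms are $O(\varrho_j^m)$ for all $k$ and $m$, uniformly in the parameters. A series of negligible terms supported in the $\Delta_j$ converges in $C^\infty$, and its sum vanishes to infinite order on $A$. By Taylor's formula, $\rho_j\Theta_p$ is negligible. We can therefore pass from $f_p^*h$ to $g_p$ by adding these tensors one class at a time, through families of smooth Riemannian metrics. It is enough to treat one class $J$. Renaming the maps and metrics, we assume that $f_p$ is conformal for $g_p-\sum_{j\in J}\rho_j\Theta_p$.

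The metrics on $D$ with coefficients $g_p(x_j+\varrho_jz)$ form a relatively compact set of Riemannian metrics. So the diffeomorphisms $\psi_{p,j}$ that Theorem \ref{ES} attaches to them are bounded in every $C^k$, as are their inverses. Parametrize $\Delta_j$ by $z\mapsto x_j+\varrho_j\psi_{p,j}(z)$, and replace $h$ by $\varrho_j^{-2}h$ and $\n_p$ by $\varrho_j\n_p$. In this parametrization, the Beltrami coefficient $\mu_{p,j}$ of $f_p^*h$ is negligible. It is supported in a disc $D_r$, with $r<1$ independent of $p$ and $j$. The new form $q_{p,t}$ is the pullback by $\psi_{p,j}$ of the form with coefficients $q_{p,\varrho_jt}(x_j+\varrho_jz)$. Hence, for a fixed $R\in(r,1)$, Proposition \ref{ring} holds with constants independent of $j$.

For all but finitely many $j\in J$, we can thus apply Proposition \ref{ring} directly to $\mu_{p,j}$. On these discs we perform only the second and third parts of the correction of Proposition \ref{disc}. By Lemma \ref{est}(a) and Proposition \ref{ring}, the defect, the function $u$, the coefficient $\beta_p(u)$ and the map $w-\id$ are in turn negligible. So is the difference between the resulting homotopy and $f_p$. Performed simultaneously, these homotopies define a smooth family satisfying (3) and (4). After leaving out finitely many more discs, it is as $C^1$-close to $(f_p)$ as we wish, so it preserves embeddings. The finitely many discs left out are disjoint from $A$, and we treat them by Proposition \ref{disc} and Remark \ref{glue}.
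\end{proof}

\subsection{Global construction}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix a complete Riemannian distance $d$ on $\Sigma$. Suppose that $(f_p)$ is a family of embeddings. Then $|f_p(x)-f_p(y)|$ has a positive lower bound when $x$ stays in a compact set and $d(x,y)\geq1$. In this case we shrink $\varepsilon$ so that $|f_p(x)-f_p(y)|\leq3\varepsilon(x)$ implies $d(x,y)<1$. For any map $F$ with $|F-f_p|<\varepsilon$, the triangle inequality then gives
\begin{equation}\label{far}
|F(x)-F(y)|\leq\varepsilon(x)\quad\Longrightarrow\quad d(x,y)<1.
\end{equation}
Since closed balls of $\Sigma$ are compact, (5) will follow from (2) once every $f_{p,t}$ is injective.

By Remark \ref{normal}, we can choose:
\begin{itemize}
\item a locally finite sequence of closed discs $\Delta_j\subset\Sigma$, $j\geq1$, with repetitions allowed;
\item compact sets $P_j\subset P$ such that $(f_p)_{p\in P_j}$ has a normal field on $\Delta_j$;
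\item a partition of unity $(\rho_j)$ on $P\times\Sigma$, where $\rho_j$ is the product of a continuous function supported in $\operatorname{int}P_j$ and a smooth function supported in $\operatorname{int}\Delta_j$.
\end{itemize}
Consider the Riemannian metrics
$$g_p^j=f_p^*h+(\rho_1+\dots+\rho_j)(g_p-f_p^*h).$$
They are conformal to one another to infinite order along $A$, and everywhere if $f_p$ is conformal for $g_p$.

Starting from $F_p^0=f_p$, suppose that we have reached a family $F_p^{j-1}$ conformal for $g_p^{j-1}$. It is conformal for $g_p^j$ outside the support of $\rho_j$, and it has a normal field over $P_j\times\Delta_j$. Apply Proposition \ref{flat} there, for the metrics $g_p^j$ and with $\varepsilon_j<2^{-j}\min_{\Delta_j}\varepsilon$. The correction is constant near $\partial\Delta_j$, and by (3) it is constant when $\rho_j(p,\cdot)=0$. It therefore extends by the constant homotopy to $P\times\Sigma$, and ends at a family $F_p^j$ conformal for $g_p^j$.

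In the case of embeddings, \eqref{far} shows that a new pair of points with the same image would lie in the closed $1$-neighborhood of $\Delta_j$. Remark \ref{glue} excludes this for small $\varepsilon_j$.

Run the $j$-th correction during the time interval $[1-2^{1-j},1-2^{-j}]$. Only finitely many corrections affect a given compact subset of $\Sigma$, so the homotopy extends continuously to $t=1$. It has properties (1)--(5).
\end{proof}

\begin{remark}\label{boundary}
Theorem \ref{T1} also holds for a compact surface with boundary. Normalize $g_p$ as in the proof of Proposition \ref{flat}. Extend $f_p$ and $\Theta_p$ to a thin outer collar by Seeley's continuous linear extension operator \cite{Se}, followed for $f_p$ by the tubular retraction on $M$. Apply the theorem to the extended maps and to the metrics $f_p^*h+\Theta_p$, and restrict.
\end{remark}

\begin{proof}[Proof of Corollary \ref{C1}]
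Represent conformal structures by the metrics with a fixed area density. Let $(g_{a,s})$ be indexed by $[0,1]^m\times[0,1]$, and let $(f_a)$ be a family in $\mathcal I$ with $f_a$ conformal for $g_{a,0}$. Apply Theorem \ref{T1} to $f_{(a,s)}=f_a$. By (1) and (3), the maps $f_{(a,s),1}$ form a lift of $(g_{a,s})$ starting at $(f_a)$.

For the second point, take $P$ a closed ball, $g_p=g$, and $f_p$ conformal for $p\in\partial P$. The theorem deforms $(f_p)$ into the conformal maps, keeping it fixed on $\partial P$. So all relative homotopy sets are trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
The spacelike embeddings in this homotopy class are the maps $x\mapsto(\varphi(x),e^{v(\varphi(x))})$, where $\varphi$ is a diffeomorphism homotopic to the identity and $|dv|_{h_\Gamma}<1$. Such functions $v$ form a convex set, and such diffeomorphisms form a contractible group \cite{EE}. Now apply Corollary \ref{C1}.
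\end{proof}

\section{Proof of Theorem \ref{T2}}

Let $f$ be a $C^1$ immersion conformal for $g$, and let $\varepsilon:\Sigma\to\R_{>0}$ be continuous. We measure the distance between two $1$-jets at $x$ by $|F-f|+|dF-df|$, using $g$ on $T_x\Sigma$. Shrink $\varepsilon$ so that every $1$-jet at distance at most $\varepsilon(x)$ from that of $f$ is injective and spacelike. Embeddings are open in the fine $C^1$ topology \cite[Chapter 2]{H2}. So it is enough to find a smooth conformal map whose $1$-jet is within $\varepsilon$ of that of $f$.

Choose a locally finite sequence of closed discs $\Delta_j$, and a partition of unity $(\rho_j)$ with supports in their interiors. The jets just described over $\Delta_j$ form a compact set. Let $\K_j$ be the set of their image planes, and let $L_j$ bound the norms of their differentials. Choose positive numbers $\varepsilon_j$ and $\delta_j\leq\delta_{\K_j}$ with
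$$\varepsilon_j+2C_{\K_j}L_j\sqrt{\delta_j}<2^{-j-1}\min_{\Delta_j}\varepsilon.$$
Smooth maps are dense in the fine $C^1$ topology \cite[Chapter 2]{H2}. So there is a smooth $F^0$, with $1$-jet within $\varepsilon/2$ of that of $f$, which is $\delta_j$-conformal for $g$ on each $\Delta_j$. Put
$$g^j=(F^0)^*h+(\rho_1+\dots+\rho_j)\big(g-(F^0)^*h\big).$$
Diagonalizing $(F^0)^*h$ with respect to $g$, we see that $g^{j-1}$ and $g^j$ are $\delta_j$-conformal on $\Delta_j$.

Suppose that $F^{j-1}$ is conformal for $g^{j-1}$, with $1$-jet within $(1-2^{-j})\varepsilon$ of that of $f$. Its tangent planes over $\Delta_j$ lie in $\K_j$. Proposition \ref{disc} on $\Delta_j$, with $\varepsilon_j$ and \eqref{Ctwo}, gives a map $F^j$ conformal for $g^j$, with $1$-jet within $(1-2^{-j-1})\varepsilon$ of that of $f$. The sequence $F^j$ is eventually constant on each compact set, and its limit is the required map. \qed

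\section{Proof of Theorem \ref{T3}}

As in \cite{B1}, we use convexity to bound first the height of the graph and then its slope. Both bounds will come from one differential inequality.

Write the surface as the graph $r=1/u$, with $u:S\to\R_{>0}$. Its metric is $g=u^{-2}h_\Gamma-u^{-4}du^2$, whose eigenvalues with respect to $h_\Gamma$ are
\begin{equation}\label{eig}
u^{-2}\qquad\text{and}\qquad u^{-4}(u^2-|\nabla u|^2).
\end{equation}
It is spacelike exactly when $|\nabla u|<u$. The lift of the graph to $\R^{2,1}$ is $X=x/u(x)$, where $x$ lies on the hyperboloid $\HH^2$. Along a unit speed geodesic we have $x''=x$, and so
$$uX''+2u'X'=(u-u'')X.$$
Since $X$ is transverse to the surface, the second fundamental form is a nonzero multiple of $uh_\Gamma-\operatorname{Hess}u$. By the Gauss equation, the curvature is negative exactly when this form is definite. It is positive at a maximum of $u$. Thus the curvature is negative everywhere if and only if $u''<u$ along all unit speed geodesics.

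\subsection{The bounds}
Assume that $u''<u$. For $t\geq0$,
\begin{equation}\label{ode}
u(t)-u(0)\cosh t-u'(0)\sinh t=\int_0^t\sinh(t-s)\,(u''-u)(s)\,ds\leq0.
\end{equation}
Put $m=\min u$ and $a=\cosh(\diam S)$. Starting from a minimum of $u$, we get $u\leq am$. Starting from any point in a direction of steepest descent, we get $m\leq u\cosh t-|\nabla u|\sinh t$ for all $t\geq0$. Minimizing in $t$ gives $m^2\leq u^2-|\nabla u|^2$.

The eigenvalues \eqref{eig} therefore lie between $a^{-4}m^{-2}$ and $m^{-2}$. Hence $a^{-2}h_\Gamma\leq a^2m^2g\leq a^2h_\Gamma$. At each point their ratio is at most $u^2/m^2\leq a^2$, so the dilatation is at most $a$.

\subsection{Sharpness}
Let $o\in\HH^2$ project to one of two points realizing the diameter of $S$. For $\gamma\in\Gamma$ and $k\geq2$, put
$$c_\gamma(x)=\cosh d(x,\gamma o),\qquad u_k=\Big(\sum_{\gamma\in\Gamma}c_\gamma^{-k}\Big)^{-1/k}.$$
A ball of radius $t$ contains $O(e^t)$ orbit points, so the series converges locally uniformly with all its derivatives. Thus $u_k$ is a smooth function on $S$.

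Along a unit speed geodesic, $c_\gamma''=c_\gamma$ and $y_\gamma=c_\gamma'/c_\gamma$ lies in $(-1,1)$. The weights $\pi_\gamma=(u_k/c_\gamma)^k$ have sum $1$, and differentiation gives
$$\frac{u_k'}{u_k}=\bar y:=\sum\pi_\gamma y_\gamma,\qquad\frac{u_k''}{u_k}=1-(k+1)\sum\pi_\gamma(y_\gamma-\bar y)^2.$$
The orbit accumulates at both ends of the geodesic, so the $y_\gamma$ are not all equal. The graph of $1/u_k$ is therefore spacelike and negatively curved.

Let $u_\infty=\min_\gamma c_\gamma$, whose range is $[1,a]$. At a point where this minimum is attained by a single $\gamma$, the weights concentrate on that $\gamma$ as $k\to\infty$. There $u_k\to c_\gamma$ and $\nabla u_k\to\nabla c_\gamma$. Since $c_\gamma^2-|\nabla c_\gamma|^2=1$, the second eigenvalue in \eqref{eig} tends to $u_\infty^{-4}$. Such points are dense, so these limits come arbitrarily close to both $1$ and $a^{-4}$. A constant $C$ valid for all the $u_k$ must then satisfy $C^2\geq a^4$. \qed

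\end{document}
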